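# The second law for gravitational screens

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Einstein equations projected on a timelike screen are the balance laws of a viscous bubble, but the viscous entropy production of this bubble has no definite sign. Freidel and Yokokura asked for which screens it is positive, and whether a screen can always be evolved in agreement with the second law. We show that, in every four-dimensional spacetime, every screen can be approximated in position, slope and velocity by smooth screens whose entropy production is strictly positive at all points and all times. No symmetry, energy condition or final condition is assumed. A given closed surface admits such an evolution if and only if, at each of its points, the outgoing null extrinsic curvature is indefinite or the ingoing one is definite. This criterion fails for some spheres in Minkowski space. We also show that the second law passes to limits when the bending energy stays bounded, so that with such a bound it does select among screens.

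## 1 Introduction

When does the boundary of a finite region of spacetime behave as a thermodynamic system? For black-hole horizons, the membrane paradigm [1, 2] interprets the projected Einstein equations as those of a viscous fluid. Freidel [3] and Freidel and Yokokura [4] extended this picture to an arbitrary timelike boundary, called a *gravitational screen*. Their dictionary assigns to it a surface tension, an internal energy, a rate of strain and a viscous stress.

The dictionary accounts for the balance laws but not for the second law. The contraction of the viscous stress with the rate of strain should produce entropy, yet it is negative already for an expanding round sphere in flat space. The central problem left open in [4] is to characterize the screens on which this quantity is positive, and to decide whether the time evolution can always be chosen to make it so.

The second laws known to us apply to special hypersurfaces or special regimes. Dynamical horizons have a positive bulk viscosity [5] and holographic screens obey an area law [6], but both are foliated by marginally trapped surfaces. Positive entropy production on timelike cutoff surfaces has been obtained in a gradient expansion [7] and for perturbations of equilibrium backgrounds [8]. Shajiee, Sheikh-Jabbari and Taghiloo proved an area law for freely falling timelike boundaries, assuming an intrinsic convergence condition and vanishing expansion in the far future [9]. They also obtained an exact local second law on null boundaries [10]. These results do not decide the sign of the entropy production of [4] on the timelike boundary of a general region.

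In this work we determine exactly which surfaces have an evolution with positive entropy production. We then show that such an evolution can be continued for all time, as close as we wish to any prescribed world tube. The mechanism has two stages. The entropy production is a difference of two determinants, and a static wrinkle can make both large compared with their difference. A weak travelling wave then changes their relative weight by enough to reverse the sign.

The use of small, rapid wrinkles goes back to Nash [11] and to Gromov's convex integration [12]. We use it in a form close to Theillière's corrugation process [13]. Our travelling wave combines an oscillation that produces a signed quadratic term with a second one that removes the fluctuation. This idea appears in the mixed convex integration of Aliouane, Rifford and Theillière [14], who used it to reprove a theorem of Lohkamp on scalar curvature. Our inequality is not an ample relation in Gromov's sense, and we prove all the steps directly.

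Section 2 reviews the entropy production and states the result. Section 3 develops the tools and Section 4 gives the construction. Section 5 discusses bending energy and constitutive laws. Two technical derivations are given in the appendices.

## 2 Entropy production of a screen

### 2.1 The 2+2 decomposition

Let $(M,g)$ be a smooth time-oriented spacetime of dimension four. Let $S$ be a closed surface, for instance a sphere, and let $I$ be $\mathbb R$ or $[0,\infty)$. A *screen* is a smooth two-sided embedding $X:S\times I\to M$ with spacelike leaves $T=\text{const}$, such that the normal part $\mathbf t=\rho\,\mathbf n$ of $\partial_TX$ is future timelike. Here $\mathbf n^2=-1$ and $\rho>0$ is the lapse.

We write $q$ for the metric of the leaves and $\mathbf s$ for the outward unit normal of the screen. For a normal vector $\mathbf N$ of a leaf, $\Theta_{\mathbf N}(Y,Z)=-g(\mathbf N,\nabla_YZ)$ is the extrinsic curvature, $\theta_{\mathbf N}$ is its trace, and $\tilde\Theta_{\mathbf N}=\theta_{\mathbf N}q-\Theta_{\mathbf N}$.

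In the dictionary of [4], the rate of strain is $\Sigma=\rho\Theta_{\mathbf n}$ and the viscous stress is $\Pi=-\rho\tilde\Theta_{\mathbf s}/8\pi G$. The viscous entropy production, multiplied by the temperature, is

$$\Pi:\Sigma=\frac{\rho^2\mathcal D}{8\pi G},\qquad \mathcal D\equiv-\tilde\Theta_{\mathbf s}:\Theta_{\mathbf n}. \tag{1}$$

We call a point *good* if $\mathcal D>0$ and *bad* otherwise. A screen without bad points is *dissipative*. This is the strict form of the second law posed in [4].

### 2.2 Null decomposition

Introduce $\boldsymbol\ell=\mathbf n+\mathbf s$ and $\mathbf k=\mathbf n-\mathbf s$, and set

$$A=\Theta_{\boldsymbol\ell},\qquad B=\Theta_{\mathbf k},\qquad a=\frac{\det A}{\det q},\qquad b=\frac{\det B}{\det q}.$$

For symmetric $2\times2$ matrices, $\det(P\pm Q)=\det P+\det Q\pm\tilde P:Q$. Hence $2\mathcal D=b-a$.

Suppose the same leaf moves with another timelike velocity,

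$$\mathbf t'=\tfrac12\rho\,(p\,\boldsymbol\ell+r\,\mathbf k),\qquad p,r>0. \tag{2}$$

Its null normals become $\sqrt{p/r}\,\boldsymbol\ell$ and $\sqrt{r/p}\,\mathbf k$. The ratio $a/b$ is therefore multiplied by $(p/r)^2$, and

$$\boxed{\,2\mathcal D'=pr\left(\frac b{p^2}-\frac a{r^2}\right).} \tag{3}$$

Table 1 lists the velocities allowed by the second law.

**Table 1.** Velocities with $\mathcal D'>0$.

| Shape of the leaf | Allowed velocities |
|---|---|
| $a>0,\ b>0$ | $r/p>\sqrt{a/b}$ |
| $a<0,\ b<0$ | $r/p<\sqrt{a/b}$ |
| $a\le0\le b$, not both zero | all |
| $b\le0\le a$ | none |

Accordingly, we call a surface *admissible* if at each point

$$\boxed{\,\det\Theta_{\boldsymbol\ell}<0\quad\text{or}\quad\det\Theta_{\mathbf k}>0.} \tag{4}$$

This is a real restriction. In Minkowski space, consider the cut $R(\omega)(1,\omega)$ of a light cone, with $\omega\in S^2$ and $R=1+\omega_1^2/2$. At $\omega=(0,0,1)$, using the normals $(1,\pm\omega)$, we find $A=q$ and $B=2\nabla^2R-q=\mathrm{diag}(1,-1)$. By (3), every screen having this sphere as a leaf has $\mathcal D\le-1$ at that point.

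### 2.3 The result

Condition (4) concerns one instant, and an evolution that obeys the second law might lead to a leaf that violates it. Our result is that this can always be avoided.

We say that $X$ can be *approximated* by screens of some class if, for every positive continuous function $\varepsilon(T)$, the class contains a screen within $C^1$ distance $\varepsilon(T)$ of $X$ at each time $T$. Distances refer to any auxiliary Riemannian metrics. Embeddings are open in this topology [15], so every smooth map close enough to a screen is a screen.

**Theorem 1.** *Let $X$ be any screen in any spacetime. If $I=\mathbb R$, then $X$ can be approximated by dissipative screens. If $I=[0,\infty)$ and $\mathcal D>0$ on the initial leaf, then $X$ can be approximated by dissipative screens that coincide with it near $T=0$.*

In particular the induced metric, the lapse and the normals are uniformly close to the given ones. One cannot replace $C^1$ by $C^2$, because $\mathcal D$ is continuous in $C^2$.

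**Corollary 2.** *A closed two-sided spacelike surface $S_0$ is the initial leaf of a dissipative screen if and only if it is admissible. In that case, for every screen $X$ starting at $S_0$, there is a dissipative screen starting at $S_0$ whose leaves stay arbitrarily $C^1$-close to those of $X$ for all time. After an arbitrarily short time the velocities are arbitrarily close as well.*

Necessity follows from Table 1. For the converse, the allowed directions at each point form a nonempty open interval. A partition of unity therefore gives a smooth allowed velocity $\mathbf n+\beta\mathbf s$ on $S_0$, with $|\beta|<1$. Take a compactly supported $\psi$ with $\psi(0)=0$, $\psi'(0)=1$ and $|\psi'|\le1$. Replace $X$ by the normal graph $\exp_X[\mu\,\psi(T/\mu)\,\beta\rho\,\mathbf s]$. Its velocity is $\rho(\mathbf n+\psi'\beta\mathbf s)+O(\mu)$. For small $\mu$ it is a screen with $\mathcal D>0$ on $S_0$, and Theorem 1 applies.

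## 3 Corrugations of a screen

We denote points of $S\times I$ by $z$ and pull all tensors back to $S\times I$. After each modification, the letters $A,B,a,b,\rho$ refer to the new screen in its own frame.

### The basic formula

Take a chart $(x,y,T)$ and a constant $c$. Let $u(z,\xi,\eta)$ and $v(z,\xi,\eta)$ be smooth, compactly supported in $z$, and $2\pi$-periodic in $\xi$ and $\eta$. The associated *corrugation* is

$$X_\lambda=\exp_X\!\Big[\frac{\lambda^2}{2}(v\,\boldsymbol\ell+u\,\mathbf k)\Big],\qquad \xi=\frac x\lambda+\frac{cT}{\lambda^2},\quad \eta=\frac y\lambda. \tag{5}$$

We call it *static* if $c=0$.

Put $\Phi=\frac12(v\boldsymbol\ell+u\mathbf k)$. In coordinates, $X_\lambda=X+\lambda^2\Phi+\lambda^4\mathcal R$ with $\mathcal R$ smooth and periodic. A derivative along the leaf costs $\lambda^{-1}$, and a time derivative costs $\lambda^{-2}$. Up to $O(\lambda)$, therefore, the first leaf derivatives are unchanged, the second ones gain the $(\xi,\eta)$-Hessian of $\Phi$, and $\partial_TX$ gains $c\Phi_\xi$.

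Use null normals that tend to $\boldsymbol\ell,\mathbf k$ as $\lambda\to0$. Since $g(\boldsymbol\ell,\mathbf k)=-2$, we obtain, with uniform errors $O(\lambda)$,

$$\boxed{\,A'=A+\partial^2u,\qquad B'=B+\partial^2v,\qquad p=1+\frac{c\,v_\xi}\rho,\qquad r=1+\frac{c\,u_\xi}\rho,} \tag{6}$$

where $\partial^2u=u_{\xi\xi}dx^2+2u_{\xi\eta}dx\,dy+u_{\eta\eta}dy^2$. If the right-hand sides satisfy an open condition on a compact set of $(z,\xi,\eta)$, the corrugated screen satisfies it at the corresponding points for small $\lambda$. We always choose $\lambda$ last.

If $u,v$ are independent of $\eta$, only the $xx$ components change, and

$$a'=a+\frac{A_{yy}}{\det q}\,u_{\xi\xi},\qquad b'=b+\frac{B_{yy}}{\det q}\,v_{\xi\xi}. \tag{7}$$

Here $u_{\xi\xi}$ and $v_{\xi\xi}$ can be any functions of zero mean in $\xi$. We denote this mean by $\langle\cdot\rangle$. Given $L,\sigma>0$ and a finite subset of the circle, there is a smooth function of zero mean, with values in $[-\sigma,L]$, that equals $L$ near the subset. We call it a *spike* of height $L$ and depth $\sigma$.

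Our infinite sequences of modifications will always have locally finite supports. Their result is therefore smooth. Errors that are arbitrarily small at each step can be made to sum to less than any given positive continuous function.

### Alternating between two inequalities

**Lemma 3.** *Let $F_1,F_2$ be smooth functions of $(z,q,A,B)$ that are affine in $(A_{xx},B_{xx})$. Suppose their linear parts are independent on an open subset $U$ of a chart, and that the set $K\subset U$ where $F_1,F_2\le0$ is compact. Then a static corrugation, supported in $U$ and independent of $\eta$, makes $\max(F_1,F_2)>0$ on $U$.*

*Proof.* By (6) we may add any functions of zero mean to $F_1$ and $F_2$. Choose cutoffs in $U$ with $\phi_1=1$ near $K$ and $\phi_2=1$ on $\operatorname{supp}\phi_1$. Take $L>|F_1|+|F_2|$ on $\operatorname{supp}\phi_2$. Take $\sigma>0$ such that $\max(F_1,F_2)>\sigma$ at the points of $\operatorname{supp}\phi_2$ where $\phi_1<1$.

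Let $\kappa_2$ be a spike of height $L$ and depth $\sigma$, equal to $L$ on an open arc $J$. Let $\kappa_1$ have zero mean and equal $L$ outside $J$. Add $\phi_i\kappa_i$ to $F_i$.

If $\xi\in J$ and $z\in\operatorname{supp}\phi_1$, the new $F_2$ is positive. If $\xi\notin J$ and $\phi_1=1$, the new $F_1$ is positive. In the remaining cases $\phi_1<1$, $F_1$ has not decreased, and $F_2$ has decreased by at most $\sigma$. ∎

### Travelling waves

By (7), the corrugations of Lemma 3 preserve the mean of $b-a$. The gain in entropy production comes from waves with $c\ne0$. Write $\nu=B_{yy}/A_{yy}$.

**Lemma 4.** *Given $0<\nu_0<1$ and $\varepsilon>0$, there is $\delta_0>0$ with the following property. Suppose the bad set in an open subset $U$ of a chart is compact, and that on it*

$$0<b\le a<(1+\delta_0)b,\qquad |\nu|<\nu_0.$$

*Then a corrugation supported in $U$, with $|p-1|,|r-1|<\varepsilon$, makes every point of $U$ good.*

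*Proof.* Shrink $U$ so that $a,b>0$ and $|\nu|<\nu_0$ throughout. Put $\alpha=\rho A_{yy}/\det q$, which is nonzero. Any positive functions $p(z,\xi),r(z,\xi)$ of mean one, equal to one outside a compact set, arise from suitable $u,v$. Equations (3), (6) and (7) give

$$\frac{2\mathcal D'}{pr}=\frac b{p^2}-\frac a{r^2}-\frac\alpha c\,\partial_\xi\Big(\frac\nu p-\frac1r\Big). \tag{8}$$

We first choose a wave for which the last term vanishes:

$$p=1+\tau\cos\xi,\qquad \frac1{r_0}=\frac\nu p+C(\tau,\nu).$$

For small $\tau$, the implicit function theorem gives a smooth $C$ with $C(0,\nu)=1-\nu$ and $\langle r_0\rangle=1$. Then $r_0=1+\nu\tau\cos\xi+O(\tau^2)$. Since $p$ has mean exactly one, $\langle p^{-2}\rangle=1+3\langle(p-1)^2\rangle+O(\tau^3)$, and the same holds for $r_0$. Thus

$$\boxed{\,\frac{\langle p^{-2}\rangle}{\langle r_0^{-2}\rangle}=1+\frac32(1-\nu^2)\tau^2+O(\tau^3).} \tag{9}$$

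Fix $\tau_0>0$ such that, for $0\le\tau\le\tau_0$ and $|\nu|\le\nu_0$, this ratio is at least $1+(1-\nu_0^2)\tau^2$ and $p,r_0$ are within $\varepsilon/2$ of one. Set $\delta_0=(1-\nu_0^2)\tau_0^2$.

Now let $\tau(z)\in[0,\tau_0]$ have compact support in $U$ and equal $\tau_0$ on the bad set. Put $E=b/p^2-a/r_0^2$. Then $\langle E\rangle>0$ everywhere. At bad points this follows from the choice of $\delta_0$. At good points it follows because the ratio (9) is at least one.

To remove the fluctuation of $E$, define a periodic function $\Gamma$ by $\Gamma_\xi=E-\langle E\rangle$ and $\langle r_0^2\Gamma\rangle=0$. It vanishes where $\tau=0$. Set

$$r=r_0+c\,r_0^2\,\Gamma/\alpha.$$

This has mean one, and $-1/r=-1/r_0+c\Gamma/\alpha+O(c^2)$, an expansion that may be differentiated in $\xi$. The right side of (8) becomes $\langle E\rangle+O(c)$, which is positive for small $c>0$. ∎

### Time sharing

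To apply these lemmas, we need to split the bad set into pieces that fit into charts. We do so by letting different parts of the screen use a forbidden velocity at different times.

Let $0<\delta(T)\le10^{-2}$ be smooth. Call a screen *$\delta$-dissipative* if $0<b\le a<(1+\delta)b$ at every bad point. For such a screen, choose a smooth $w$ with $0\le w\le\delta$, equal to $\delta$ on the bad set and supported where $a,b>0$. Then $a<(1+w)^2b$ everywhere, so the velocity $(p,r)=(1,1+w)$ is allowed.

**Lemma 5.** *Given an open cover of $S\times I$, one can modify the screen within $\operatorname{supp}w$ and find a locally finite family of disjoint compact sets, called pieces, each inside a member of the cover, such that the following holds up to arbitrarily small errors. The leaves are unchanged in $C^2$, and*

$$p=1,\qquad 1-4\delta\le r\le1+\delta,\qquad r=1+w\ \text{ outside the pieces}.$$

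*Consequently the new bad set lies in the pieces, and the new screen has $a/b<1+10\delta$ on $\operatorname{supp}w$.*

*Proof.* There is a partition of unity $\phi_0,\dots,\phi_3$ such that each support is a locally finite disjoint union of compact sets subordinate to the cover. To obtain it, take a fine triangulation of $S\times I$. In its barycentric subdivision, the open stars of the barycentres of the $i$-simplices are disjoint, and we support $\phi_i$ in their union.

Choose four smooth functions $0\le m_i\le5$ of period one and mean one, with disjoint supports that avoid the integers. The functions $M_i(t)=\int_0^t(1-m_i)$ are periodic. On the slab $j\le T\le j+1$, with $j$ an integer, replace $X$ by

$$\exp_X\Big[\tfrac12\mu\rho w\sum_i\phi_iM_i(T/\mu)\,\mathbf k\Big],$$

where $1/\mu$ is a large integer depending on $j$. Near $T=j$ the displacement is $\frac12\rho w(T-j)\mathbf k$ for every $\mu$, so the slabs join smoothly.

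The leaves change by $O(\mu)$ in $C^2$. Up to $O(\mu)$, we have $p=1$ and $r=1+w(1-\sum_i\phi_im_i)$. The pieces are obtained, slab by slab, by intersecting the compact sets that make up $\operatorname{supp}\phi_i$ with $\{T/\mu\in\operatorname{supp}m_i\}$. The last assertion follows from $(1+\delta)(1-4\delta)^{-2}<1+10\delta$. ∎

## 4 Construction of dissipative screens

We now prove Theorem 1 in four steps. Fix a smooth function $0<\delta(T)\le10^{-4}$. When $I=[0,\infty)$, the closed sets to be corrected avoid $T=0$, and all modifications are supported away from it.

### 4.1 Making the leaves admissible

We arrange that at each point $a<0$ or $\epsilon B>0$, for a suitable sign $\epsilon$. Inequalities between tensors refer to quadratic forms.

If $I=\mathbb R$, take $\epsilon=1$. If $I=[0,\infty)$, the initial leaf is admissible, so its subset $\{a\ge0\}$ consists of two disjoint compact sets, on which $B>0$ and $B<0$ respectively. Choose a smooth function on $S$ that is positive on the first, negative on the second, and has a regular zero set $\mathcal C$. Let $\epsilon$ be its sign. Appendix A shows that static corrugations can make $a<0$ on all of $\mathcal C\times I$. The modifications in this subsection avoid that wall.

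Choose a locally finite sequence of relatively compact charts $(x_i,y_i,T)$, and compactly supported functions $c_i\ge0$ in them, such that $\sum_ic_i\,dx_i^2\pm B>0$. This is possible by listing each chart twice, with its coordinates exchanged, and taking the $c_i$ large. Put $Q_j=\sum_{i>j}c_i\,dx_i^2$ and consider the property

$$(P_j):\qquad a<0\quad\text{or}\quad\epsilon B+Q_j>0.$$

Property $(P_0)$ holds, and $Q_j$ eventually vanishes on each compact set. It is therefore enough to pass from $(P_{j-1})$ to $(P_j)$ inside the $j$th chart.

The set $K$ where $(P_j)$ fails is compact and lies in that chart. Choose a relatively compact neighbourhood $U$ of $K$ on whose closure $\epsilon B+Q_{j-1}>0$. Let $\phi$ be a cutoff in $U$, equal to one on a compact neighbourhood $K'$ of $K$. For small $\sigma>0$ put

$$u=\sigma\phi\,[\cos\eta+\cos(\xi+\eta)].$$

For $z\in K'$, the equations $A'_{xy}=A'_{yy}=0$ fix both $\cos(\xi+\eta)$ and $\cos\eta$. They have finitely many solutions, and we let $Z(z)$ be the set of their $\xi$ coordinates.

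For each $z_0\in K'$, take a spike of depth $\sigma$ and height greater than $\max c_j$ at $Z(z_0)$. By compactness, it exceeds $\max c_j$ on $Z(z)$ for all nearby $z\in K'$. A partition of unity combines these spikes into a function $\kappa(z,\xi)\ge-\sigma$ of zero mean, supported in $U$, with $\kappa>c_j$ on $Z(z)$ for every $z\in K'$.

Apply the static corrugation with this $u$ and with $v_{\xi\xi}=\epsilon\kappa$. It changes $A$ by $O(\sigma)$ and decreases $\epsilon B$ by at most $\sigma\,dx^2$. For small $\sigma$, property $(P_j)$ persists outside $K'$, and $\epsilon B+Q_{j-1}>0$ persists on $U$. Over $K'$, wherever $A'_{xy}=A'_{yy}=0$, we have

$$\epsilon B'+Q_j\ge\epsilon B+Q_{j-1}>0.$$

Thus the new screen satisfies, at each point, either $(P_j)$ or $(A_{xy},A_{yy})\ne0$. If $A_{yy}=0\ne A_{xy}$, then $a<0$. Hence $A_{yy}\ne0$ wherever $(P_j)$ still fails.

Near that compact set, apply Lemma 3 with $F_1=-a$ and $F_2=\det(\epsilon B+Q_j)$. The $yy$ component of $\epsilon B+Q_j$ equals that of $\epsilon B+Q_{j-1}$, so it is positive, and it stays positive. The linear parts are therefore independent, and $F_2>0$ means $\epsilon B+Q_j>0$. This proves $(P_j)$.

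### 4.2 Reducing the deficit

We next make the screen $\delta$-dissipative, again by static corrugations.

By admissibility, $ab>0$ on the bad set. On the open set $\{ab>0\}$, redefine $\epsilon$ to be $-1$ where $B$ is negative definite and $+1$ elsewhere. This sign is locally constant, and $\epsilon B$ has an open cone of positive directions. We can therefore cover the bad set by the interiors of compact sets $K_i$ lying in a locally finite family of relatively compact charts $U_i$, on whose closures

$$ab>0,\qquad \epsilon B_{xx}>0,\qquad \epsilon B_{yy}>0,\qquad A_{yy}\ne0. \tag{10}$$

The sign $\epsilon$ is now kept fixed.

In each chart, make three successive static corrugations with phases $x/\lambda_1$, $y/\lambda_2$ and $(x+T)/\lambda_3$. Each is of the form (5) after a change of chart. Take $u=0$ and $v_{\xi\xi}=\epsilon\phi_i\kappa$, where $\phi_i=1$ near $K_i$ and $\kappa$ is a spike at $\xi=0$.

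The depth of the spike is arbitrary. Up to arbitrarily small errors, each corrugation thus leaves $A$ unchanged and does not decrease $\epsilon B$. The last three inequalities of (10) persist in all charts. By (7), $b$ does not decrease either, up to such errors. Choose each height so large that $b-a>1$ where $\xi\in2\pi\mathbb Z$ and $\phi_i=1$.

The new bad set $K$ then lies in $\bigcup_iK_i$. Near $K_i$ it misses the three families of walls

$$x\in2\pi\lambda_1\mathbb Z,\qquad y\in2\pi\lambda_2\mathbb Z,\qquad x+T\in2\pi\lambda_3\mathbb Z,$$

which divide the chart into arbitrarily small cells. The part of $K$ in the cells that meet $K_i$ is compact, relatively open in $K$, and contained in $U_i$. Removing from each such part the earlier ones splits $K$ into a locally finite family of disjoint compact sets, each in one chart.

On disjoint neighbourhoods of these sets, apply Lemma 3 with

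$$F_1=b-a,\qquad F_2=(1+\delta)b-a. \tag{11}$$

Their linear parts are independent because $A_{yy}B_{yy}\ne0$. The inequalities $F_1\le0<F_2$ imply $0<b\le a<(1+\delta)b$, so the screen is now $\delta$-dissipative.

### 4.3 Removing proportional curvatures

Lemma 4 needs a direction with $|\nu|<1$. To secure one, we first arrange that $A$ and $B$ are not proportional at any bad point. Choose $w$ as for Lemma 5.

Let $z_0\in\operatorname{supp}w$ be a point where they are proportional. Use coordinates with $B(z_0)=\pm(dx^2+dy^2)$, and evaluate $\delta,w,a,b$ at $z_0$. Choose $0<\sigma<\delta/4$ such that

$$a<(1+w)^2(1-\sigma)^2b.$$

Let $\kappa$ be a spike of height $6\delta$ and depth $\sigma$, equal to $6\delta$ on an open arc $J$, and let $\hat\kappa$ be a periodic primitive of it. Let $\chi\ge1$ be a smooth periodic function whose critical points all lie in $J$. For a large integer $N$ and a cutoff $\phi$, consider the corrugation

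$$u=\rho\phi\Psi,\qquad v=0,\qquad c=N^4,\qquad \Psi=N^{-4}\hat\kappa(\xi)+N^{-5}\chi(\xi)\cos N\eta. \tag{12}$$

By (6), it changes $A$ by $O(N^{-3})$ and gives $r=1+\phi\kappa+O(1/N)$. It therefore multiplies $a/b$ by $(1+\phi\kappa)^{-2}+O(1/N)$.

Take the data at $z_0$, change the velocity in any of the ways permitted by Lemma 5, and then apply (12). For large $N$ the following statements hold.

1. In all cases $a,b>0$ and $a/b<1+11\delta$.
2. If the velocity from Lemma 5 is $(1,1+w)$, the result is good for all $\phi\in[0,1]$, by the choice of $\sigma$.
3. If $\phi=1$ and $\xi\in\bar J$, the result is good, because $1+10\delta<(1+6\delta)^2$.
4. If $\phi=1$ and $\xi\notin J$, the new $A$ and $B$ are not proportional.

To see the last statement, note that proportionality would require $\Psi_{\xi\xi}=\Psi_{\eta\eta}$ and $\Psi_{\xi\eta}=0$. The first equation gives $\cos N\eta=O(1/N)$. The second reads $\chi'\sin N\eta=0$, so it forces $\chi'=0$ and hence $\xi\in J$.

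Fix such an $N$. These are open conditions on compact families of data, so they remain valid on a neighbourhood of $z_0$ and under small errors. Cover $S\times I$ by these neighbourhoods, by neighbourhoods of the other points of $\operatorname{supp}w$ on whose closures $A,B$ are not proportional, and by the complement of $\operatorname{supp}w$. Apply Lemma 5 to a locally finite refinement.

For each piece in a neighbourhood of the first kind, apply (12) with $\phi=1$ on the piece. Choose these cutoffs with disjoint supports that miss all other pieces. Statement 2 covers the cutoff region, and statements 3 and 4 cover the piece. The resulting screen is $11\delta$-dissipative, and $A,B$ are not proportional at any of its bad points.

### 4.4 Reversing the sign

Choose a new $w$, with $11\delta$ in place of $\delta$, supported where $a,b>0$ and $A,B$ are not proportional. There the eigenvalues of $B$ relative to $A$ are real and distinct, and their product is $b/a>0$. Taking $\partial_y$ along the eigenvector whose eigenvalue has smaller modulus, we obtain a chart around each point in which

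$$0<\nu^2<b/a. \tag{13}$$

A change of velocity multiplies $\nu^2$ and $b/a$ by the same factor, so it preserves (13).

Apply Lemma 5 to these charts and the complement of $\operatorname{supp}w$. The bad part of each piece is compact, and on it $b/a\le1$. By (13), these parts have disjoint neighbourhoods on whose closures $0<|\nu|<\nu_0<1$, where $\nu_0$ depends on the piece.

For each piece, take $\delta_0$ from Lemma 4, with $\varepsilon$ smaller than $\delta$ on its neighbourhood. Apply Lemma 3 to (11) with $\delta_0$ in place of $\delta$. This changes $\nu$ arbitrarily little, since the corrugation is independent of $\eta$. The hypotheses of Lemma 4 now hold, and its travelling wave removes the remaining bad points.

All four steps change the position and the leaf derivatives arbitrarily little. The time derivative changes appreciably only in Sections 4.3 and 4.4, in total by an absolute constant times $\delta\rho(|\boldsymbol\ell|+|\mathbf k|)$ at most. Since $\delta(T)$ is arbitrary, Theorem 1 follows. ∎

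## 5 Bending energy and constitutive laws

### 5.1 The cost of the second law

A spherically symmetric screen has $\mathcal D=-\frac12\theta_{\mathbf n}\theta_{\mathbf s}$. It violates the second law whenever it expands with $\theta_{\mathbf s}>0$. This is the timelike counterpart of the negative bulk viscosity of event horizons. Theorem 1 repairs the violation by an arbitrarily small deformation, but the deformation must be strongly curved. To measure this, define the bending energy of a region by

$$\mathcal B=\int\big(|\Theta_{\mathbf n}|^2+|\Theta_{\mathbf s}|^2\big)\sqrt{\det q}\;dx\,dy\,dT.$$

**Proposition 6.** *Suppose screens $X_i$ converge in $C^1$ to a screen $X$ on an open region, and that their bending energies in this region are bounded. Then $\mathcal D_i\to\mathcal D$ weakly as measures there. In particular, $\mathcal D_i\ge0$ implies $\mathcal D\ge0$.*

The proof, given in Appendix B, uses the classical weak continuity of Jacobians. The same principle underlies the weak continuity of the Gauss–Codazzi–Ricci equations [16]. It follows that the bending energy of dissipative approximations diverges in every neighbourhood of a point where $\mathcal D<0$.

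### 5.2 Positive viscosity

On a dissipative screen we can define, for any constant $\mu_0>0$,

$$\mathcal V=\frac{\Pi\otimes\Pi}{\Pi:\Sigma}+\mu_0\Big(1-\frac{\Sigma\otimes\Sigma}{\Sigma:\Sigma}\Big).$$

This is a smooth symmetric operator on symmetric tensors, and $\Pi=\mathcal V\,\Sigma$. Both terms are nonnegative. The second vanishes only on multiples of $\Sigma$, where the first is positive. The screens of Theorem 1 therefore obey a linear stress–strain relation with a positive definite viscosity tensor. This tensor is in general anisotropic and depends on the point and on the screen, so it is not a universal material law.

## 6 Conclusions and Discussions

We have settled the question of [4] whether a screen can be evolved with positive viscous entropy production. For a prescribed initial surface, the pointwise condition (4) is the only obstruction. If the initial surface may be deformed slightly, there is no obstruction. In either case the evolution can follow any given world tube for all time. The argument uses no field equation, so it applies to every smooth solution of the Einstein equations with any matter content.

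This bears on the proposal to identify physical screens by the second law. At finite resolution in position, slope and velocity, the sign of (1) excludes nothing. Indeed, reversing the time orientation in Theorem 1 shows that screens with $\mathcal D<0$ everywhere are dense as well. Proposition 6 identifies an additional requirement, bounded bending energy, under which the second law does become selective.

Our result concerns the total viscous term (1). We have not shown that its shear and bulk parts are separately positive, and we have not constructed a local temperature or an equation of state. The entropy produced by heat conduction vanishes if the temperature is uniform on each leaf. Controlling it in general remains open.

## Appendix A. Separating walls

We show that, for $I=[0,\infty)$, static corrugations can make $a<0$ on $\mathcal C\times I$. This holds at $T=0$. Suppose it holds for $T\le j$, and hence for $T\le j+2\tau$ with some small $\tau>0$. We extend it to $T\le j+1$ by a corrugation supported in $j<T<j+2$.

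Near a component of $\mathcal C$, use coordinates in which it is $x=0$ and $y$ has period $2\pi$. Take $1/\lambda$ to be an integer. On the wall put $\zeta=A_{yy}+iA_{xy}$, which is nonzero wherever $a<0$. Extend $\zeta/|\zeta|$ from $T\le j+\tau$ to a smooth function $\hat\zeta$ of modulus one on the whole wall.

We use the loop $\exp(i\alpha_0\cos\eta)$ familiar from isometric corrugations [13], where $\alpha_0\approx2.40$ is the first positive zero of the Bessel function $J_0$. It has zero mean, and it never equals $-1$ because $\alpha_0<\pi$. Choose $R(T)\ge0$ supported in $(j,j+2)$, with $R>|\zeta|$ for $j+\tau\le T\le j+1$. Then

$$\zeta'=\zeta+R\,\hat\zeta\,e^{i\alpha_0\cos\eta}\ne0\qquad\text{for }T\le j+1.$$

Let $u_0,u_1$ be the real periodic functions of zero mean in $\eta$ with $\partial_\eta^2u_0+i\,\partial_\eta u_1=\zeta'-\zeta$. Take $v=0$ and

$$u=\phi(x)\,[u_0+u_1\sin\xi+u_2(1-\cos\xi)],$$

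where $\phi$ is a cutoff equal to one near zero. On the wall $\xi=0$, so (6) gives $A'_{yy}+iA'_{xy}=\zeta'$ and $A'_{xx}=A_{xx}+u_2$.

Since $\zeta'\ne0$, the values of $u_2$ for which $\det A'<0$ form a nonempty open interval: it contains the value for which $A'_{xx}=-A'_{yy}$. For $T$ near $j$ it also contains zero. A partition of unity gives a smooth choice $u_2(y,T,\eta)$ supported in $j<T<j+2$. This completes the induction.

## Appendix B. Proof of Proposition 6

Use local spacetime coordinates in which $x^0$ is a time function with timelike gradient, and put $\mathbf L=\boldsymbol\ell/\ell^0$. For a leaf coordinate $m\in\{x,y\}$,

$$\nabla_m\mathbf L=(\Theta_{\mathbf L})_m{}^{m'}\partial_{m'}X+\varpi_m\mathbf L$$

for some one-form $\varpi$. Since $L^0=1$, the time component of this equation gives $|\varpi|\le C(1+|\Theta_{\mathbf L}|)$. Hence the leaf derivatives of $\mathbf L_i$ are locally bounded in $L^2$, while $\mathbf L_i\to\mathbf L$ locally uniformly.

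Contracting with a local spacetime volume form gives

$$a=(\ell^0)^2\,\frac{\mathrm{vol}(\mathbf L,\mathbf k,\nabla_x\mathbf L,\nabla_y\mathbf L)}{\mathrm{vol}(\mathbf L,\mathbf k,\partial_xX,\partial_yX)}.$$

Thus $a_i$ is a linear combination, with locally uniformly convergent continuous coefficients, of the constant $1$, the derivatives $\partial_mL_i^\alpha$, and the Jacobians

$$\partial_xL_i^\alpha\,\partial_yL_i^\beta-\partial_yL_i^\alpha\,\partial_xL_i^\beta=\partial_x(L_i^\alpha\partial_yL_i^\beta)-\partial_y(L_i^\alpha\partial_xL_i^\beta).$$

The derivatives converge weakly in $L^2$. By the right-hand side, the Jacobians converge as distributions. They are locally bounded in $L^1$, so they also converge weakly as measures. Multiplication by the coefficients preserves this convergence, and therefore $a_i\to a$ weakly. The same argument applies to $b_i$, and the claim follows from $2\mathcal D=b-a$. ∎
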